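\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\mono}{mono}
\DeclareMathOperator{\av}{av}
\newcommand{\smod}{\overline{\operatorname{mod}}\,}
\newcommand{\sHom}{\overline{\operatorname{Hom}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Monomorphism categories over uniserial rings: Dependence on the ring}
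\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, K\"ulshammer, Kvamme and Psaroudakis proved that for $n\leq 3$ the indecomposables in the monomorphism categories of a quiver over $\Z/(p^n)$ and over $\F_p[x]/(x^n)$ are in a bijection preserving partition vectors. We show that this statement is true for all primes and all finite acyclic quivers if and only if $n\leq4$. More precisely, it fails for $n\geq 6$ and every $p$, and for $n=5$ and every $p\geq5$. For submodule categories we construct such a bijection for all $n\leq 8$. This goes two steps beyond Schlegel's recent solution of the Birkhoff problem, into the wild range.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite abelian $p$-group is determined by a partition, and so is a nilpotent linear operator. One may ask whether this parallel survives when subgroups are added on one side and invariant subspaces on the other. The classification of subgroups goes back to Birkhoff \cite{Bir35}. For groups of exponent $p^n$ it is of finite type if $n\leq5$ \cite{RW99} and wild if $n\geq7$ \cite{RS06}. Ringel and Schmidmeier \cite{RS08} settled the case $n=6$ for operators, and asked whether the answer for groups looks the same.

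The question makes sense for any finite acyclic quiver $Q$. Fix a finite field $k$ of characteristic $p$. By a \emphbf{uniserial ring} we mean a commutative local uniserial ring of finite length with residue field $k$. For such a ring $R$, the \emphbf{monomorphism category} $\mono(Q,R)$ consists of the representations $M$ of $Q$ by finite $R$-modules such that $\bigoplus_{j\to i}M_j\to M_i$ is injective for each vertex $i$, the sum being taken over the arrows ending at $i$. The partitions describing the modules $M_i$ form the \emphbf{partition vector} of $M$. We call two uniserial rings $R,R'$ of the same length \emphbf{$Q$-comparable} if there is a bijection, preserving partition vectors, between the isomorphism classes of indecomposables in $\mono(Q,R)$ and in $\mono(Q,R')$.

Gao, K\"ulshammer, Kvamme and Psaroudakis \cite{GKKP23} constructed an \emphbf{epivalence} (a full and dense functor reflecting isomorphisms) from the stable monomorphism category to $\rep(Q,\smod R)$, where $\smod R$ is the stable module category. They deduced that uniserial rings of length $n\leq3$ are $Q$-comparable for every $Q$ \cite[Theorem 8.13]{GKKP23}. Their argument stops there, because the stable categories of $\Z/(p^n)$ and $\F_p[x]/(x^n)$ are inequivalent for $n\geq4$. Our first result finds the largest range of $n$ in which their theorem holds.

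\begin{theorem}[Theorems \ref{thm:four}, \ref{thm:six} and \ref{thm:five}]\label{A}
The following hold.
\begin{enumerate}
\item Any two uniserial rings of length $n\leq4$ are $Q$-comparable for every $Q$.
\item If $n\geq6$, or if $n=5$ and $p\geq5$, then there is a finite acyclic quiver $Q$ such that $\Z/(p^n)$ and $\F_p[x]/(x^n)$ are not $Q$-comparable.
\end{enumerate}
In particular, $\Z/(p^n)$ and $\F_p[x]/(x^n)$ are $Q$-comparable for all $p$ and $Q$ if and only if $n\leq4$.
\end{theorem}

Thus in general even the number of indecomposables with a given partition vector depends on the ring. For the quiver $\mathbb A_2=(1\to2)$ of Birkhoff's problem more is true. Schlegel \cite{Sch26} recently matched the indecomposables over any two uniserial rings of length $n\leq6$. His proof uses that the category is of finite type in length $n-1$, together with a computer calculation. We reach the first two wild lengths, without computation.

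\begin{theorem}[Theorem \ref{thm:eight}]\label{B}
Any two uniserial rings of length $n\leq8$ are $\mathbb A_2$-comparable.
\end{theorem}

Both positive results come from one principle: in place of an equivalence of stable categories, it is enough to lift representations to characteristic zero in length $n-2$.

\begin{theorem}[Theorem \ref{thm:cover}]\label{C}
Let $\Gamma$ be a finite quiver, possibly with oriented cycles. Assume that the representations of $\Gamma$ in $\smod k[x]/(x^{n-2})$ lift to the Witt vectors together with all their morphisms, in the sense of Definition \ref{def:model}. Then there is a single category with an epivalence to $\rep(\Gamma,\smod R)$ for every uniserial ring $R$ of length $n$.
\end{theorem}

For Theorem \ref{B} we lift the tubular category of \cite{RS08,KLM13}. For Theorem \ref{A}(1) we apply Theorem \ref{C} to the quiver with one loop, and pass to arbitrary quivers by Burnside's lemma, as in \cite{Kac83}. The lifting of rational canonical forms used there is familiar from work on matrices over rings of length two \cite{Sin10,JP12,PSS15}.

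For Theorem \ref{A}(2) we use counting arguments in the style of Lov\'asz \cite{Lov67,Lov06}. They show that comparability for all quivers would allow certain configurations of subgroups to be reproduced by vector spaces over $\F_p$. We then construct configurations for which this is impossible.

We do not settle the cases $n=5$, $p\in\{2,3\}$ of Theorem \ref{A}, nor whether the bound in Theorem \ref{B} is optimal. The quiver in Theorem \ref{A}(2) is not explicit. Also, our proofs need the residue field to be finite, which is not required in \cite{GKKP23,Sch26}.

Section \ref{sec:prelim} turns comparability into a counting problem. Section \ref{sec:cover} proves Theorems \ref{C} and \ref{A}(1), and Section \ref{sec:sub} proves Theorem \ref{B}. In Section \ref{sec:obstruction} we derive an obstruction to comparability, which we apply in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

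\subsection{Notation}
Let $W$ be the ring of Witt vectors of $k$. Every uniserial ring of length $n$ has the form
\[
R=W[x]/(x^n,f),\qquad f\equiv p \pmod x.
\]
Indeed, $R$ is generated over $W$ by a generator $x$ of its maximal ideal, this ideal contains $p$, and the ring on the right has length $n$. The choice $f=p$ gives $k[x]/(x^n)$. Objects of $\smod R$ are represented by modules without free summands. On such modules the socle is the functor $\sHom(k,-)$. Comparability passes from $R,R'$ to their quotients of any smaller length, by restricting to partitions with smaller parts.

\subsection{Counting representations}
We use the following form of \cite[Theorems 5.7 and 8.1, Example 6.9]{GKKP23}.

\begin{thm}\label{thm:GKKP}
The functor $\mono(Q,R)\to\rep(Q,\smod R)$ is full and dense. It gives a bijection from the isomorphism classes of objects without nonzero injective summands to all isomorphism classes. The object corresponding to $M\in\rep(Q,\smod R)$ has $M_i\oplus R^{e_i}$ at the vertex $i$. Here $e_i=\sum d_j$, summed over all paths from a vertex $j$ to $i$, and
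\[
d_i=\dim_k\ker\Big(\bigoplus_{j\to i}\operatorname{soc}M_j\to\operatorname{soc}M_i\Big).
\]
The indecomposable injectives are the representations freely generated by $R$ at one vertex.
\end{thm}

Let $N_R(Q,\mu,d)$ be the number of isomorphism classes in $\rep(Q,\smod R)$ with partition vector $\mu=(\mu_i)$ and with the given numbers $d=(d_i)$.

\begin{lem}\label{lem:count}
$R$ and $R'$ are $Q$-comparable if and only if $N_R(Q,\mu,d)=N_{R'}(Q,\mu,d)$ for all $\mu,d$.
\end{lem}

\begin{proof}
The injective indecomposables are those which are free at every vertex, and they have the same partition vectors over both rings. By Krull--Remak--Schmidt, the numbers of non-injective indecomposables with each partition vector determine, and are determined by, the corresponding numbers of objects without injective summands. Finally, $(d_i)$ and $(e_i)$ determine each other.
\end{proof}

Consider pairs $X=(M,g)$, where $g$ is an automorphism of $M$ in $\smod R$. Morphisms of pairs are stable morphisms commuting with the automorphisms. Let $\nu_d(X,Y)$ be the number of morphisms $X\to Y$ whose kernel on the socle has dimension $d$. Burnside's lemma gives
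\begin{equation}\label{eq:Burnside}
N_R(Q,\mu,d)=\E\prod_i\nu_{d_i}\Big(\bigoplus_{j\to i}X_j,X_i\Big)
=\sum_{(X_i)}\prod_i\frac{\nu_{d_i}(\bigoplus_{j\to i}X_j,X_i)}{|\Aut X_i|}.
\end{equation}
Here $X_i=(M_i,g_i)$ has partition $\mu_i$, the symbol $\E$ is the average over all $g_i$, and the sum runs over tuples of isomorphism classes.

\subsection{Counting homomorphisms}
The following argument is due to Lov\'asz \cite{Lov67}.

\begin{lem}\label{lem:LU}
Consider a finite set of isomorphism classes of finite modules, closed under subquotients. Let $q(Z,I)$ count the quotients of $Z$ isomorphic to $I$, and let $m(I,Y)$ count the monomorphisms $I\to Y$. Then the matrix $(|\Hom(Z,Y)|)$ equals $qm$ and is invertible. If the modules are grouped by increasing order, this is its only factorization into a block lower unitriangular and a block upper triangular matrix.
\end{lem}

\begin{proof}
Sort homomorphisms by their kernels. The diagonal blocks of $q$ are identity matrices, and those of $m$ are diagonal with entries $|\Aut I|$. The remaining claims are linear algebra.
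\end{proof}

\section{A common source of epivalences}\label{sec:cover}

In this section we write all the categories $\smod R$ as quotients of one category, and use it to compare their representations.

\subsection{The general case}
Let $\U_n$ be the category of finite direct sums of the modules $W[x]/(x^i)$ with $i\leq n$, modulo the maps factoring through a free $W[x]/(x^n)$-module. The morphisms from $W[x]/(x^i)$ to $W[x]/(x^j)$ form a free module of rank one over $W[x]/(x^{\min(i,j,n-i,n-j)})$. The generators $\iota_{ji}\colon 1\mapsto x^{\max(0,j-i)}$ satisfy
\begin{equation}\label{eq:comp}
\iota_{lj}\iota_{ji}=x^{(|i-j|+|j-l|-|i-l|)/2}\iota_{li}.
\end{equation}
The same description holds over $R=W[x]/(x^n,f)$, so $\U_n/f\simeq\smod R$. Let $K$ be the ideal of morphisms annihilated by $x$. The description also shows that $i\mapsto i-1$ defines an equivalence
\[
\U_n/K\simeq\U_{n-2}.
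\]
In any quotient of $\U_n$, a morphism which is invertible modulo $(p,x)$ is invertible. Note also that if $x$ acts nilpotently on a free $W$-module $E$ of finite rank, then $f$ and $p$ have the same determinant on $E$. Hence $f$ is injective on $E$, and $|E/fE|=|E/pE|$.

\begin{defn}\label{def:model}
A \emphbf{model} of length $m$ for a finite quiver $\Gamma$ is a full subcategory $\mathcal L$ of $\rep(\Gamma,\U_m)$, closed under isomorphisms, such that $\mathcal L\to\rep(\Gamma,\U_m/p)$ is full and dense.
\end{defn}

\begin{lem}\label{lem:model}
If $\mathcal L$ is a model, then $\mathcal L\to\rep(\Gamma,\U_m/f)$ is an epivalence for every $f$.
\end{lem}

\begin{proof}
For $X,Y\in\mathcal L$, the group $\Hom(X,Y)$ is the kernel of the usual map
\[
\bigoplus_i\U_m(X_i,Y_i)\to\bigoplus_{i\to j}\U_m(X_i,Y_j).
\]
By the snake lemma, $\Hom(X,Y)/f\to\Hom(X/f,Y/f)$ is injective, and it is surjective exactly when the cokernel of this map has no $f$-torsion. Since $f-p$ is nilpotent, this condition does not depend on $f$. So the functor is full, and it reflects isomorphisms.

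Fix the objects at the vertices. The number of representations on them in $\U_m/f$ does not depend on $f$. Nor do the order of the base change group and the numbers $|\Aut(X/f)|$ for $X\in\mathcal L$, since units are detected modulo $(p,x)$. Hence the total size of the orbits of the $X/f$ is independent of $f$. These orbits exhaust the representations when $f=p$, and therefore always.
\end{proof}

\begin{thm}\label{thm:cover}
Let $n\geq3$, and assume that $\Gamma$ has a model of length $n-2$. Then there is a full subcategory $\mathcal M\subseteq\rep(\Gamma,\U_n/pK)$ with the following properties.
\begin{enumerate}
\item For every $f$, reduction gives an epivalence $\mathcal M\to\rep(\Gamma,\U_n/f)$.
\item For $X,Y\in\mathcal M$, the order of $\Hom(X/f,Y/f)$ does not depend on $f$.
\end{enumerate}
If $\Gamma$ is acyclic, then any two uniserial rings of length $n$ are $\Gamma$-comparable.
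\end{thm}

\begin{proof}
Put $\mathcal V=\U_n/K$. As $f$ is injective on the morphism groups of $\mathcal V$, we have $f\U_n\cap K=fK$. As $xK=0$, we have $fK=pK$. Consequently, on morphism groups,
\begin{equation}\label{eq:pullback}
\U_n/pK=(\U_n/f)\times_{\mathcal V/f}\mathcal V.
\end{equation}
The point is that the left side does not involve $f$. Let $\mathcal L\subseteq\rep(\Gamma,\mathcal V)$ be a model, and let $\mathcal M$ consist of all $X$ with $X/K\in\mathcal L$.

Let $M$ be a representation in $\U_n/f$. By Lemma \ref{lem:model} its image in $\mathcal V/f$ is isomorphic to $L/f$ for some $L\in\mathcal L$. After lifting the isomorphisms at the vertices to $\mathcal V$, we may assume that it equals $L/f$. By \eqref{eq:pullback}, $M$ and $L$ glue to an object of $\mathcal M$. This proves density. Similarly, given a morphism $X/f\to Y/f$, lift its image in $\mathcal V/f$ to $\mathcal L$ and glue. This proves fullness, and (1) follows.

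Let $\rho\colon\Hom(X,Y)\to H=\Hom(X/K,Y/K)$ be the reduction map. By \eqref{eq:pullback}, it maps the kernel of $\Hom(X,Y)\to\Hom(X/f,Y/f)$ isomorphically onto $fH$. Therefore
\[
|\Hom(X/f,Y/f)|=|\ker\rho|\cdot|H/fH|\,/\,|\operatorname{coker}\rho|,
\]
which gives (2). The invariants $\mu,d$ of $X/f$ depend only on $X/(p,x)$. So the last claim follows from (1) and Lemma \ref{lem:count}.
\end{proof}

\subsection{Uniserial rings of length $4$}

\begin{thm}\label{thm:four}
Any two uniserial rings of length $n\leq4$ are $Q$-comparable for every $Q$.
\end{thm}

\begin{proof}
We may take $n=4$. Let $\Gamma$ be the quiver with one loop. Its representations in $\U_2$ are the $W[T]$-modules which are free of finite rank over $W$. Choose a monic lift $\phi\in W[T]$ of each monic irreducible polynomial over $k$. The finite direct sums of the modules $W[T]/(\phi^e)$ form a model. Indeed, the maps between the reductions of two such modules are multiples of the canonical inclusion or projection, or zero if the polynomials differ, and all these maps lift.

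Apply Theorem \ref{thm:cover} to $\Gamma$. The objects $X\in\mathcal M$ whose loop is invertible parametrize the isomorphism classes of pairs $(M,g)$ for all $f$ at once. For $X,Y\in\mathcal M$, both the order of $\Hom(X/f,Y/f)$ and its image modulo $(p,x)$ are independent of $f$. Invertibility and the action on socles can be read off modulo $(p,x)$. Hence each term of the sum \eqref{eq:Burnside} is independent of $f$, and Lemma \ref{lem:count} applies.
\end{proof}

\section{Submodule categories}\label{sec:sub}

Our goal in this section is to construct a model of length $6$ for $\mathbb A_2$. Let $k'$ be an algebraic extension of $k$, and let $B$ be $k'$ or $W(k')$. Let $\mathcal G(B)$ be the category of pairs $U\subseteq V$ of $\Z$-graded $B[x]/(x^6)$-modules with $U$ and $V/U$ free of finite rank over $B$. It is a Frobenius category, and the square of its suspension is a degree shift by $6$. We use two known results.
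\begin{itemize}
\item Every object of $\mono(\mathbb A_2,k[x]/(x^6))$ comes from $\mathcal G(k)$ by forgetting the grading \cite[Section 2]{RS08}.
\item The stable category of $\mathcal G(\bar k)$ is equivalent to the bounded derived category of the weighted projective line of type $(2,3,6)$ \cite{KLM13}.
\end{itemize}
On this weighted projective line every indecomposable sheaf is semistable, and those of a fixed slope form pairwise orthogonal tubes \cite{LM93}. Thus the non-projective indecomposables of $\mathcal G(\bar k)$ are divided into tubes. In the stable category each tube consists of the indecomposables of an abelian category, equivalent to the nilpotent representations of a cyclic quiver, and $\Ext^2$ vanishes within a tube. By Serre duality, if $X,Y$ lie in different tubes, then $\sHom(X,Y)=0$ or $\Ext^1(X,Y)=0$.

By the usual obstruction theory, $X\in\mathcal G(k')$ has a lift $\tilde X\in\mathcal G(W(k'))$ if $\Ext^2(X,X)=0$. For any lifts $\tilde X,\tilde Y$, the long exact sequence for multiplication by $p$ and Nakayama's lemma give the following.
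\begin{enumerate}
\item[(L1)] All morphisms $X\to Y$ lift if $\Ext^1(X,Y)=0$. In particular, morphisms factoring through a projective always lift.
\item[(L2)] If $\Ext^2(X,Y)=0$, then $\Ext^1(\tilde X,\tilde Y)/p=\Ext^1(X,Y)$.
\end{enumerate}

\begin{lem}\label{lem:tubes}
The objects of $\mathcal G(k)$ have lifts to $\mathcal G(W)$, compatible with degree shifts, such that all morphisms lift.
\end{lem}

\begin{proof}
By (L1) we may work in the stable categories. Let $\sigma$ be the Frobenius of $\bar k/k$. Consider a tube, let $e$ be the length of its $\sigma$-orbit, and let $k'/k$ have degree $e$. The simple objects of the tube have distinct classes in the Grothendieck group, and $\sigma$ preserves these classes because it preserves dimension vectors. So $\sigma^e$ fixes every isomorphism class in the tube. By Lang's theorem these objects have unique forms over $k'$. We first work with these forms.

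Choose lifts of the simple objects. If $X$ is not simple and has socle $S$ in the tube, use (L2) and induction on the length to define $\tilde X$ by a triangle
\[
\tilde S\to\tilde X\to\widetilde{X/S}\xrightarrow{\xi_X}\tilde S[1]
\]
lifting the corresponding triangle for $X$. We show by induction on the length of $X$ that each morphism $u\colon X\to Y$ in the tube lifts. If $u$ is not injective, it factors through $X/S$, and so it lifts. Otherwise we may assume that $u$ is the identity on the common socle $S$, and that $X\neq S$. The induced map $X/S\to Y/S$ has a lift $\tilde u$. The classes $\xi_Y\tilde u$ and $\xi_X$ have the same nonzero reduction, and by (L2) they lie in a cyclic $W(k')$-module. Hence $\xi_Y\tilde u=c\,\xi_X$ with $c\equiv1\pmod p$. Complete $(c,\tilde u)$ to a morphism of triangles. The resulting map $\tilde X\to\tilde Y$ lifts $u$ up to a non-injective map, and so $u$ lifts.

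The degree shift acts freely on the $\sigma$-orbits of tubes, since its sixth power is the square of the suspension. Carry out the construction for one tube in each orbit under $\sigma$ and the shift, restrict scalars to $W$, and take all shifts and direct sums. This gives a lift of every object of $\mathcal G(k)$, because an indecomposable over $k$ splits over $\bar k$ into one $\sigma$-orbit without multiplicities. That all morphisms lift can be checked after extending scalars to $W(\bar k)$. There each restricted object splits into $e$ conjugates, lying over distinct tubes. Within a tube morphisms lift by the construction, and between different tubes they lift by (L1).
\end{proof}

\begin{thm}\label{thm:eight}
Any two uniserial rings of length $n\leq8$ are $\mathbb A_2$-comparable.
\end{thm}

\begin{proof}
Take the lifts from Lemma \ref{lem:tubes}. For $M=k[x]/(x^i)$, any graded lift of $0\subseteq M$ or of $M\subseteq M$ is given by $W[x]/(x^i)$. Let $\tilde U\subseteq\tilde V$ be the chosen lift of $U\subseteq V$. Decompositions of $V$ and $U$ into cyclic modules amount to morphisms from shifts of these special objects. They lift, so $\tilde V$ and $\tilde U$ are sums of modules $W[x]/(x^i)$ by Nakayama's lemma.

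Forgetting the grading, we obtain objects of $\rep(\mathbb A_2,\U_6)$. Every object of $\mono(\mathbb A_2,k[x]/(x^6))$ is gradable, and every morphism is a sum of homogeneous ones. By Theorem \ref{thm:GKKP} our objects therefore form a model. Now apply Theorem \ref{thm:cover} with $n=8$.
\end{proof}

\section{An obstruction to comparability}\label{sec:obstruction}

From now on $n\in\{5,6\}$, $R=\Z/(p^n)$ with $x=p$, and $R'=\F_p[x]/(x^n)$. Primes indicate constructions over $R'$. \emph{Throughout this section we assume that $R$ and $R'$ are $Q$-comparable for every $Q$.}

\subsection{Free modules}
Put
\[
S=R/(x^2),\qquad D=S[\ep]/(\ep^2-x^{n-4}),
\]
and grade $D$ by parity, with $\ep$ odd. Thus $\ep^2=x$ if $n=5$, and $\ep^2=0$ if $n=6$. Let $\Pi$ be the parity shift. By \eqref{eq:comp}, the sums of copies of $R/(x^2)$ and $R/(x^{n-2})$ in $\smod R$ form a category equivalent to the graded free $D$-modules with even maps. The two generators correspond to $D$ and $\Pi D$. The even part of the module corresponding to $M$ is the free $S$-module $\sHom(R/(x^2),M)$, whose reduction modulo $x$ is $\operatorname{soc}M$.

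By a \emphbf{module} we now mean a finite graded $D$-module with an even automorphism $g$. Put $T=g-1$. A module is \emphbf{free} if it is free over $D$, and \emphbf{nilpotent} if $T$ is nilpotent. Free modules are pairs as in \eqref{eq:Burnside}. Write $\ell(Y)=\log_p|Y|$ and $[X,Y]=\ell(\Hom(X,Y))$. For free modules,
\begin{equation}\label{eq:Serre}
[X,Y]=[Y,\Pi X].
\end{equation}
Indeed, the coefficient of $\ep$ in the trace of the composite is a perfect $g$-invariant pairing between even maps $X\to Y$ and odd maps $Y\to X$. Moreover, the invariants and the coinvariants of an automorphism of a finite abelian group have the same order.

Let $\Lambda=(D\oplus\Pi D)[T]$. For a module $Z$ choose a presentation $\Lambda^t\xrightarrow{\partial}\Lambda^s\to Z\to0$ with $t\geq1$. For a monic $\phi\in\Z[T]$ with $\phi(-1)=\pm1$, let $X_\phi$ be the cokernel of $\left(\begin{smallmatrix}\phi&\partial\\0&\phi\end{smallmatrix}\right)$ on $\Lambda^s\oplus\Lambda^t$. It is a free module, and $X_\phi/\phi X_\phi=Z/\phi Z\oplus(\Lambda/\phi)^t$. Hence
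\begin{equation}\label{eq:approx}
[X_\phi,Y]=[Z,Y]+t\,\ell(Y)\qquad\text{if }\phi Y=0.
\end{equation}

\begin{lem}\label{lem:determine}
A free module $Y$ is determined up to isomorphism by the numbers $[X,Y]$ with $X$ free, and also by the numbers $[Y,X]$.
\end{lem}

\begin{proof}
Any two modules are annihilated by some $\phi=g^N-1$. Apply \eqref{eq:approx}, first with $Z=0$, and then use Lemma \ref{lem:LU}. The second claim follows from \eqref{eq:Serre}.
\end{proof}

\begin{prop}\label{prop:free}
There is a bijection $X\mapsto X'$ between the isomorphism classes of free modules over $D$ and over $D'$ which preserves partitions and all the numbers $\nu_d(X,Y)$.
\end{prop}

\begin{proof}
Let $X_1,\dots,X_m$ be variable free modules with fixed partitions. Take an acyclic quiver in which $1,\dots,m$ are sources, fix $\mu_i$ and $d_i$ at the other vertices, and average the product in \eqref{eq:Burnside} over these other vertices only. This defines a function of $X_1,\dots,X_m$ over each of the two rings. Call a linear combination of such pairs of functions an \emph{expression}. By Lemma \ref{lem:count}, an expression has the same mean over both rings.

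Expressions are closed under products, by gluing quivers along the sources. As they take finitely many values, they are closed under composition with arbitrary functions. If $F(X_1,\dots,X_m,Y)$ is an expression, so is $\E_Y F$. So is $\E_Y(\nu_d(X_i,Y)F)$, by adding an arrow.

For each partition of $P$, the function $\E_P(|\Hom(X,P)|-|\Hom(Y,P)|)^2$ is an expression in $X,Y$: add a sink with two arrows, and sum over $d$. By Lemma \ref{lem:determine}, a suitable finite sum of these vanishes exactly when $X\cong Y$. Hence the indicator function $\delta(X,Y)$ of $X\cong Y$ is an expression, and so is
\[
\nu_d(X_i,X_j)=\E_Y\big(\nu_d(X_i,Y)\delta(X_j,Y)\big)\big/\,\E_Y\delta(X_j,Y),
\]
where $Y$ has the partition of $X_j$. It follows that the same arrays $(\nu_d(X_i,X_j))_{d,i,j}$ occur over both rings.

Now let the $X_i$ represent all classes of free modules of length at most $l$, and choose $X_i'$ with the same partitions and array. Two free modules with the same partition are isomorphic exactly when $\nu_0\neq0$. So the $X'_i$ are pairwise non-isomorphic, and by symmetry they form a complete list. K\"onig's lemma gives a bijection for all $l$ at once.
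\end{proof}

\subsection{Nilpotent modules}

\begin{prop}\label{prop:nilpotent}
For every $l$ there is a bijection between the isomorphism classes of nilpotent modules of length at most $l$ over $D$ and over $D'$ which preserves lengths, the numbers $[Z,Y]$, and the number of submodules of $Y$ isomorphic to $Z$.
\end{prop}

\begin{proof}
The bijection in Proposition \ref{prop:free} preserves $[X,Y]$. By Lemma \ref{lem:determine} and \eqref{eq:Serre} it commutes with direct sums and with $\Pi$. It preserves the existence of a map which is injective, or surjective, on even parts, and hence also on odd parts. Call a free module \emph{pure} if it has a basis of a single parity. Its socle and its top then each have a single parity. Hence the bijection preserves the existence of a monomorphism from a pure module, and of an epimorphism onto a pure module.

Let $U=(D,1)$. Multiplying all automorphisms over $D'$ by a fixed unit of $S'$, we may assume $U'=(D',1)$. A free module $Y$ has no nilpotent summand exactly when $[U,Y]=0$, and $X$ is nilpotent exactly when $[X,Y]=0$ for all such $Y$. So nilpotency is preserved.

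Put $\Lambda_l=\Lambda/T^l$. It is projective and injective among the modules $Y$ annihilated by $T^l$, and $[\Lambda_l,Y]=\ell(Y)=[Y,\Lambda_l]$ for these. Let $C$ be the free module with $C'=D'[T]/(T^l)$. Then $U$ is a submodule and a quotient of $C$, and $\ell(C/TC)=\ell(\ker T|_C)=[U\oplus\Pi U,C]=\ell(U)$. Thus $C/TC\cong U\cong\ker T|_C$, so $C$ has simple top and simple socle.

Let $Z$ be nilpotent of length at most $l$. Take $X=X_\phi$ with $\phi=T^N$, where $N\geq l$ and $T^NC=0$. Then $X$ maps onto $C^t$ and onto $\Pi C^t$. Hence $X'$ maps onto $C'^t$ and onto $\Pi C'^t$. By projectivity and Krull--Remak--Schmidt,
\[
X/T^lX\cong Z\oplus\Lambda_l^t,\qquad X'/T^lX'\cong Z^\dagger\oplus(\Lambda'_l)^t
\]
for some $Z^\dagger$. Comparing $[X,C\oplus\Pi C]$ with $[X',\Lambda_l']$ gives $\ell(Z^\dagger)=[Z,C\oplus\Pi C]$. This is at most $\ell(Z)$, since each simple module occurs once in the socle of $C\oplus\Pi C$.

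Fix such an $X$ for each $Z$, and choose $m\geq l$ such that $T^m$ annihilates all these $X$ and $X'$. The dual argument gives, for each nilpotent $Y$ of length at most $l$, a free module $P$ with
\[
\ker T^m|_P\cong Y\oplus\Lambda_m^u,\qquad \ker T^m|_{P'}\cong Y^\ddagger\oplus(\Lambda'_m)^u,\qquad\ell(Y^\ddagger)\leq\ell(Y).
\]
After cancelling $u\,\ell(X)$, the equality $[X,P]=[X',P']$ reads
\[
[Z,Y]+t\,\ell(Y)=[Z^\dagger,Y^\ddagger]+t\,\ell(Y^\ddagger).
\]
The case $Z=0$ gives $\ell(Y^\ddagger)=\ell(Y)$, so $[Z,Y]=[Z^\dagger,Y^\ddagger]$. By Lemma \ref{lem:LU} both $\dagger$ and $\ddagger$ are injective on isomorphism classes. They do not increase length, so by symmetry they are bijections preserving length. The uniqueness in Lemma \ref{lem:LU} now gives $m(Z,Y)=m(Z^\dagger,Y^\ddagger)$. Taking $Z=Y$ shows that $Y^\dagger\cong Y^\ddagger$. Finally, $Y$ has $m(Z,Y)/m(Z,Z)$ submodules isomorphic to $Z$.
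\end{proof}

\subsection{Configurations of subgroups}
Put $r=2p+3$, and let $L_1,\dots,L_r$ be the linear forms
\[
t_i,\qquad \Sigma=t_0+\dots+t_p,\qquad \Sigma-t_i\qquad(0\leq i\leq p).
\]
Any $r-1$ of them generate all integral linear forms. This configuration is due to Lazarson \cite{Laz58}.

\begin{prop}\label{prop:obstruction}
Let $Z,Y$ be nilpotent modules over $D$, and let $Y_1,\dots,Y_r$ be submodules of $Y$. Put $H=\Hom(Z,Y)$ and $H_v=\Hom(Z,Y_v)$. Let $G$ be a finite abelian $p$-group. Assume the following.
\begin{enumerate}
\item[(a)] The map $Y\to\prod_vY/Y_v$ is surjective, and each $Y_I=\bigcap_{v\in I}Y_v$ is the only submodule of $Y$ in its isomorphism class.
\item[(b)] There is an epimorphism $e\colon H\to G^{p+1}$ with $H_v\subseteq\ker(L_ve)\subseteq H_v+\bigcap_{w\neq v}H_w$ for all $v$.
\end{enumerate}
Then $pG=0$.
\end{prop}

\begin{proof}
Let $Z',Y'$ correspond to $Z,Y$ under Proposition \ref{prop:nilpotent}. There is a unique submodule $Y_I'\subseteq Y'$ corresponding to $Y_I$, and these submodules satisfy the same inclusions as the $Y_I$. Let $v\notin I$. The module corresponding to $Y'_I+Y'_v$ embeds in $Y$ and contains copies of $Y_I$ and $Y_v$, so by (a) it is $Y$. Hence $Y_I'+Y_v'=Y'$, and comparing lengths gives $Y_I'\cap Y_v'=Y'_{I\cup\{v\}}$. Thus the subspaces $H'_v=\Hom(Z',Y_v')$ of the $\F_p$-vector space $H'=\Hom(Z',Y')$ have the same function
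\[
\rho(I)=\ell\Big(H\big/\bigcap_{v\in I}H_v\Big).
\]

We pass to the tight part of this function, in the sense of \cite{MC16}. Put $\hat H_v=H_v+\bigcap_{w\neq v}H_w$. The image of $H$ in $\prod_{v\in I}H/H_v$ contains $\prod_{v\in I}\hat H_v/H_v$. With $J=\{1,\dots,r\}$ we obtain
\[
\hat\rho(I):=\ell\Big(H\big/\bigcap_{v\in I}\hat H_v\Big)=\rho(I)-\sum_{v\in I}\big(\rho(J)-\rho(J\setminus\{v\})\big).
\]
The same holds in $H'$. By (b) we have $\hat H_v=\ker(L_ve)$, so $\hat\rho(I)$ is the length of the image of $(L_v)_{v\in I}\colon G^{p+1}\to G^I$.

Let $A_i,B,C_i$ be the annihilators in the dual of $H'$ of the subspaces $\hat H_v'$ belonging to $t_i,\Sigma,\Sigma-t_i$. The dimensions of their sums are given by $\hat\rho$. So the $A_i$ are independent, $B\subseteq\bigoplus A_i$ has dimension $\ell(G)$, and $C_i$ lies in both $B+A_i$ and $\bigoplus_{j\neq i}A_j$. Therefore each element of $C_i$ has the form $b-b_i$, where $b\in B$ has components $b_j\in A_j$. Since $\sum_i(b-b_i)=pb=0$, we get $\dim\sum_iC_i\leq p\,\ell(G)$.

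On the other hand, the common kernel of the forms $\Sigma-t_i$ on $G^{p+1}$ is isomorphic to $\ker(p\colon G\to G)$. Hence $\dim\sum_i C_i=p\,\ell(G)+\ell(pG)$, and $pG=0$.
\end{proof}

\section{The counterexamples}\label{sec:examples}

In this section we construct modules satisfying (a) and (b) of Proposition \ref{prop:obstruction} with $pG\neq0$. Here $S=\Z/(p^2)$. To obtain the uniqueness in (a), we show that every morphism $Y_I\to Y$ has image in $Y_I$.

\subsection{Length at least $6$}

\begin{thm}\label{thm:six}
If $n\geq6$, then $\Z/(p^n)$ and $\F_p[x]/(x^n)$ are not $Q$-comparable for some $Q$.
\end{thm}

\begin{proof}
We may take $n=6$, so that $\ep^2=0$. Put $m=2r+2$ and $S_i=S[T]/(T^i)$. Both $Z$ and $Y$ have even part $\bigoplus_{v=1}^rS_{2v}u_v$. Their odd parts are $S_m^d\oplus\bigoplus_vS_{v+1}\bar u_v$, with $d=p+1$ for $Z$ and $d=1$ for $Y$. Let $\ep$ be zero on the odd part, and set
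\[
\ep u_v=T^{m-v-1}q_v+T^v\bar u_v.
\]
Here $q_v\in S_m^d$ is the coefficient vector of $L_v$ for $Z$, and $q_v=1$ for $Y$. Let $Y_v$ consist of the elements whose $u_v$-coefficient is divisible by $T$.

Let $y=\sum y_tu_t\in Y$. If $\ep y\in T^wY$, then $T$ divides $y_t$ for $t<w$. If $T^{2w}y=0$, then $T^{2(t-w)}$ divides $y_t$ for $t>w$. Both conditions hold for the image of $u_w$ under a morphism $Z\to Y$ or $Y_I\to Y$. Moreover, $\ep Tu_w$ is divisible by $T^{r+1}$. So a morphism $Y_I\to Y$ sends $Tu_w$ into $\bigcap_vY_v$, and sends $u_w$ into $\bigcap_{v\neq w}Y_v$ for $w\notin I$. This proves (a).

A morphism $h\colon Z\to Y$ restricts to a linear form $T^{m-1}Z=S^{p+1}\to T^{m-1}Y=S$. Let $e(h)\in S^{p+1}$ be its coefficient vector. Every $a\in S^{p+1}$ occurs: use $a$ on $S_m^{p+1}$, and multiply $u_v$ and $\bar u_v$ by $L_v(a)$. Write $h(u_v)=\sum y_tu_t$ and apply $h$ to $T^v\ep u_v=T^{m-1}q_v$. By the divisibility above, the constant term of $y_v$ is $L_v(e(h))$. Hence $H_v=\ker(L_ve)$, and (b) holds with $G=\Z/(p^2)$.
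\end{proof}

\subsection{Two flags in length $5$}
For the rest of the paper $n=5$ and $p\geq5$, so $\ep^2=p$ and $\ep^4=0$. Multiplication by $\ep$ is injective on $S$. The relations that we want to impose on morphisms now acquire error terms divisible by $\ep^2$. We remove them by taking a weighted average over several copies. This is modelled on the failure of additivity of traces in derived categories \cite{Fer05}.

For a matrix $\theta$ divisible by $\ep^2$, write $u^\theta=(1+\theta)u(1+\theta)^{-1}=u+[\theta,u]$.

\begin{lem}\label{lem:matrix}
There exist a graded free $D$-module $C$ with an ordered homogeneous basis of size $m=9p$, an even matrix $\theta$ on $C$ divisible by $\ep^2$, and integers $w_1,\dots,w_m$ with $p\nmid\sum w_j$, such that the ring
\[
\mathfrak a=\{u\mid u\text{ and }u^\theta\text{ are upper triangular}\}
\]
has the following properties.
\begin{enumerate}
\item The diagonal entries of an even element of $\mathfrak a$ are congruent modulo $p$.
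\item If an odd element of $\mathfrak a$ has diagonal $(\ep\phi_j)$, then $\sum w_j^2\phi_j\in pS$.
\item There is an odd $B\in\mathfrak a$ with diagonal $(\ep w_j)$.
\item If $t_j\in S$ and $\sum t_j\in pS$, there is an odd $\chi\in\mathfrak a$ with diagonal $(-\ep^3t_j)$ such that $\chi^\theta$ has zero diagonal.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho=(1,\dots,1,-2)\in\Z^9$ and $\kappa=\operatorname{diag}(1,\dots,1,-1)$ of size $p$. Then $\sum\rho_s^3=0$ and $\sum\kappa_i^2=p$. Let $C=\bigoplus_{s=1}^9\Pi^sD^p$, with basis indexed lexicographically by pairs $(s,i)$, and put $w_{(s,i)}=\rho_s\kappa_i$. These weights have sum $6(p-2)$.

Let $J$ be the $p\times p$ matrix with ones directly below the diagonal and zeros elsewhere. Let $\theta$ have diagonal blocks $\ep^2\rho_s^2J$, blocks $\ep^3\cdot1$ directly below the diagonal, and no others. Suppose $u$ is upper triangular with blocks $u_s$ at $(s,s)$ and $h_s$ at $(s,s+1)$, and put $h_0=h_9=0$. The only blocks of $[\theta,u]$ on or below the diagonal are
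\[
\ep^3(u_s-u_{s+1})\ \text{ at }(s+1,s),\qquad
\ep^2\rho_s^2[J,u_s]+\ep^3(h_{s-1}-h_s)\ \text{ at }(s,s).
\]
Below the diagonal, $[J,u_s]$ has only the differences of consecutive diagonal entries of $u_s$.

If $u$ is even, then $\ep^3h_s=0$, and (1) follows. If $u\in\mathfrak a$ is odd, adding the diagonal blocks shows that $\sum_s\rho_s^2\phi_{(s,i)}$ is independent of $i$ modulo $p$. This gives (2). For (3), take $u_s=\ep\rho_s\kappa$ and $h_s=(\rho_1^3+\dots+\rho_s^3)[J,\kappa]$.

For (4), take the $h_s$ diagonal, take $u_1=\ep\Phi$ with $\Phi$ supported directly above the diagonal, and let all other blocks vanish. Then $u\in\mathfrak a$ is odd with zero diagonal. The matrix $[J,\Phi]$ is an arbitrary diagonal matrix of trace zero. So we can arrange that $u^\theta$ has diagonal $(\ep^3t_j)$. Put $\chi=u-\operatorname{diag}(\ep^3t_j)$.
\end{proof}

Let $V^Z=S\oplus S^r$ and $V^Y=S^{p+1}\oplus S^r$. In both, the first summand is odd and has index $0$, and the $r$ further copies of $S$ are even and have indices $1,\dots,r$. Define odd endomorphisms
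\[
\xi^Z(a,b)=(0,(a,\dots,a)),\qquad\xi^Y(a,b)=(0,(L_1(a),\dots,L_r(a))).
\]
For $*\in\{Z,Y\}$, the module $E^*=C\otimes_SV^*$ is a direct sum of pieces $E^*_\alpha$ indexed by $\Omega=\{1,\dots,m\}\times\{0,\dots,r\}$. It has the even automorphism
\[
\gamma^*=((1+\theta)\otimes1)(1+B\otimes\xi^*).
\]
No signs are used in the tensor products. Let $<$ be the lexicographic order on $\Omega$, and let $\prec$ be the lexicographic order in which the second coordinate is ordered as $0,r,r-1,\dots,1$. Initial segments for either order define a flag in $E^*$.

Call an even $D$-linear map $\varphi\colon E^Z\to E^Y$ \emphbf{admissible} if $\varphi$ preserves the flags for $<$ and $\gamma^Y\varphi(\gamma^Z)^{-1}$ preserves the flags for $\prec$. Its diagonal blocks are $\varphi_{(j,0)}\in S^{p+1}$ and $\varphi_{(j,v)}\in S$ for $v\geq1$. Put $\av(\varphi)=\sum_jw_j\varphi_{(j,0)}$.

\begin{lem}\label{lem:core}
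Let $1\leq v\leq r$. The following hold.
\begin{enumerate}
\item Every element of $S^{p+1}$ is $\av(\varphi)$ for an admissible $\varphi$.
\item If $\varphi$ is admissible, the $\varphi_{(j,v)}$ are congruent modulo $p$, and $\sum_jw_j\varphi_{(j,v)}=L_v(\av\varphi)$.
\item If $b_j\in pS$ and $\sum w_jb_j=0$, there is an admissible $\varphi$ with $\varphi_{(j,v)}=b_j$ whose other diagonal blocks vanish.
\end{enumerate}
\end{lem}

\begin{proof}
For $a\in S^{p+1}$, the map $1\otimes\operatorname{diag}(a,L_1(a),\dots,L_r(a))$ intertwines $\gamma^Z$ and $\gamma^Y$. This gives (1), since $\sum w_j$ is a unit.

Let $\varphi$ be admissible, and put $\psi=(1+B\otimes\xi^Y)\varphi(1-B\otimes\xi^Z)$. View both as matrices with entries in $\operatorname{End}_D(C)$. The entries of $\psi$ and of $\psi^\theta=\gamma^Y\varphi(\gamma^Z)^{-1}$ are upper triangular. So the entries of $\psi$, and hence those of $\varphi$, lie in $\mathfrak a$. Lemma \ref{lem:matrix}(1) gives the congruences. The $j$th diagonal blocks of $\varphi$ and $\psi$ with respect to $C$ have the form
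\[
\begin{pmatrix}a_j&\ep\phi_j\\0&b_j\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}*&*\\ \ep w_j(\xi^Ya_j-b_j\xi^Z)-\ep pw_j^2\xi^Y\phi_j\xi^Z&\ b_j+pw_j\xi^Y\phi_j\end{pmatrix},
\]
with $b_j$ upper triangular. By Lemma \ref{lem:matrix}(2) we have $p\sum w_j^2\phi_j=0$. Put $b=\sum w_jb_j$.

If $u\in\mathfrak a$ and $u^\theta$ has zero diagonal, then $\operatorname{tr}u=\operatorname{tr}u^\theta=0$ and $\operatorname{tr}(Bu)=\operatorname{tr}(B^\theta u^\theta)=0$. That is,
\[
\sum u_{jj}=0\qquad\text{and}\qquad\ep\sum w_ju_{jj}=0.
\]
By the definition of $\prec$, this applies to the entries of $\psi$ in the lower left block, and to those above the diagonal in the lower right block. For the former, the first identity gives $\xi^Y\av(\varphi)=b\,\xi^Z$. For the latter, the second identity shows that $b$ is diagonal. This proves (2).

For (3), write $b_j=pt_j$ and $\delta=\operatorname{diag}(b_j)$. Take $\chi$ from Lemma \ref{lem:matrix}(4) for the elements $w_jt_j$, so that $\chi+\delta B$ has zero diagonal. Let $P\colon V^Z\to V^Y$ be the identity on the summand $v$ and zero elsewhere. Then
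\[
\varphi=\delta\otimes P+(\chi+\delta B)\otimes P\xi^Z
\quad\text{satisfies}\quad
\gamma^Y\varphi(\gamma^Z)^{-1}=\delta\otimes P+\chi^\theta\otimes P\xi^Z,
\]
because $\xi^YP=0$ and $\delta^\theta=\delta$. So $\varphi$ is as required.
\end{proof}

\subsection{The modules in length $5$}
We now build modules $Z$ and $Y$ whose morphisms induce admissible maps. To each $\alpha\in\Omega$ we attach a long string with a recognizable pattern, so that the diagonal block at $\alpha$ is detected by a submodule of $Y$.

Identify $(\Omega,<)$ with $\{1,\dots,N\}$ and put $c=15N+11$. Let $I_\alpha$ be an interval of integers ending at $-8$, divided into consecutive \emphbf{runs} as follows. From left to right there are twenty runs of each length $10^tc$, where $t$ increases from $1$ to $2N+1$ and \emph{omits} $2\alpha$. Put $a_\alpha=10^{2\alpha-1}c$. The run length thus jumps from $a_\alpha$ to $100a_\alpha$. Let $z_\alpha$ be the first integer after this jump. Put $s_\alpha(i)=1$ if $i,i+1\in I_\alpha$ lie in different runs, and call this a \emphbf{step} of $\alpha$. Otherwise put $s_\alpha(i)=0$.

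\begin{lem}\label{lem:pattern}
Let $a=a_\alpha$. Assume that a run of $\beta$ of length at most $5a$ begins in $[z-5a,z]$, and that $\beta$ has at most three steps between $z$ and $z+100a-1$. Then $\beta=\alpha$ and $|z-z_\alpha|\leq5a$.
\end{lem}

\begin{proof}
The given run has length at most $a$. If $\beta\neq\alpha$, then twenty runs of length $10a$ come after it. So $[z,z+100a-1]$ is covered by runs of length at most $10a$, and contains too many steps. If $\beta=\alpha$, the first assumption gives $z\leq z_\alpha+5a$, and the second gives $z\geq z_\alpha-5a$.
\end{proof}

The modules $Z$ and $Y$ carry an auxiliary $\Z$-grading in which $T$ has degree one. They are defined in the same way from $(E,\gamma)=(E^Z,\gamma^Z)$ and from $(E^Y,\gamma^Y)$.
\begin{itemize}
\item In degree $i\leq-8$ take the sum of the $E_\alpha$ with $i\in I_\alpha$. For $i<-8$, let $T$ act on $E_\alpha$ by $\ep^{s_\alpha(i)}$.
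\item In degrees $-8,\dots,0$ take $E$, with $T=\ep$ between these degrees.
\item For $t\geq0$, the degrees $3t,3t+1,3t+2$ carry the same module, with $T=1$ between them. From degree $3t-1$ to $3t$, where $t\geq1$, let $T$ be the following map $\gamma_t$. For $t\leq4N$ it acts on $E_\alpha$ by $\ep$ if $t\leq4\alpha$, and by $1$ otherwise. Next, $\gamma_{4N+1}=\gamma$. The last $N$ maps are the projections killing the $E_\alpha$ one at a time, in the order $\prec$.
\end{itemize}
The parities of the copies of $E_\alpha$ in degrees below $12N$ are chosen so that $T$ is even. Note that $T^c$ annihilates all elements of degree at least $-8$. Let $Y[\alpha]$ be the sum of the copies of $E^Y_\alpha$ in degrees at most $-8$, and define $Z[\alpha]$ similarly.

A \emphbf{$\beta$-chain} is a sequence $(y_i)_{i\geq\min I_\beta}$ of elements, homogeneous for both gradings and of consecutive degrees, such that
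\[
Ty_i=\ep^{s_\beta(i)}y_{i+1}.
\]
It is \emphbf{broken} if $y_i=0$ for some $i\in[z_\beta-5a_\beta,z_\beta+100a_\beta-1]$. Placing a basis vector of $E_\beta$ in every degree $i\in I_\beta$ and continuing by $T$ gives a $\beta$-chain. The terms of these chains in degrees at most $-8$ span $Y[\beta]$, respectively $Z[\beta]$. Let $Y_\circ\subseteq Y$ be the $D$-span of $\ker T^c$ and the terms of all broken chains. It is a graded submodule.

\begin{lem}\label{lem:chains}
The following hold.
\begin{enumerate}
\item $Y_\circ=Y_{>-8}\oplus\bigoplus_\alpha(Y_\circ\cap Y[\alpha])$.
\item The terms of any $\beta$-chain in $Y$ lie in $Y[\beta]+Y_\circ$.
\item The part of $Y_\circ\cap Y[\alpha]$ in degree $z_\alpha$ is contained in $\ep^3E^Y_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a $\beta$-chain starting in degree at most $-8$. While it passes through the degrees $-8,\dots,0$, its index passes at most one step. So there are four consecutive indices without a step, and the next term vanishes because $\ep^4=0$. Replace all later terms by zero, and take $\alpha$-components. The result is a $\beta$-chain \emph{supported on $\alpha$}, meaning that its terms lie in the copies of $E_\alpha^Y$ of degree at most $0$. It is broken if the original chain is. Since $\ker T^c$ also decomposes into components, (1) follows.

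For a chain supported on $\alpha$, let $o(y_i)\in\{0,1,2,3\}$ be the $\ep$-adic order of a nonzero term. If $T$ acts on $y_i$ by $\ep^s$, then
\begin{equation}\label{eq:order}
o(y_{i+1})=o(y_i)+s-s_\beta(i).
\end{equation}
This holds if both terms are nonzero, which is automatic if one of them has order at most $2$.

Suppose that a $\beta$-chain supported on $\alpha$ is not broken. Put $a=a_\beta$, and let $z$ be the degree of $y_{z_\beta}$. There are five steps of $\beta$ between $z_\beta-5a$ and $z_\beta$, and none between $z_\beta$ and $z_\beta+100a-1$. By \eqref{eq:order}, $\alpha$ has at least two steps between $z-5a$ and $z$, and at most three between $z$ and $z+100a-1$. Lemma \ref{lem:pattern} gives $\alpha=\beta$. This proves (2).

For (3), note that $T^c$ is injective on the copy of $E_\alpha^Y$ in degree $z_\alpha$. So consider a $\beta$-chain supported on $\alpha$ with a term $y_z$ of degree $z_\alpha$ and order at most $2$. We must show that it is not broken. Put $a=a_\alpha$. Moving down from degree $z_\alpha$ by $d\leq10a$, we pass exactly $\lceil d/a\rceil$ steps of $\alpha$. Moving up by $d\leq200a$, we pass exactly $\lfloor d/(100a)\rfloor$.

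By \eqref{eq:order}, $\beta$ has at most two steps between $z$ and $z+100a-1$. If the chain extended down to the index $z-3a-1$ with at most one step on the way, the orders would stay at most $2$ and eventually become negative. Hence a run of $\beta$ of length at most $5a$, possibly the first run, begins in $[z-5a,z]$. By Lemma \ref{lem:pattern}, $\beta=\alpha$ and $|z-z_\alpha|\leq5a$. So moving down from the index $z$ we pass at most $\lceil d/a\rceil$ steps, and moving up we pass at least $\lfloor d/(100a)\rfloor$, in the same ranges of $d$. By \eqref{eq:order}, all terms with index in $[z-10a,z+200a]$ have order at most $2$. The chain is not broken.
\end{proof}

For $J\subseteq\Omega$ put
\[
Y^J=Y_\circ+\sum_{\beta\notin J}Y[\beta].
\]
By Lemma \ref{lem:chains}(1), these are submodules with $Y^J\cap Y^{J'}=Y^{J\cup J'}$. A homogeneous morphism preserves $\ker T^c$, chains and broken chains. By Lemma \ref{lem:chains}(2), every morphism $Y^J\to Y$ therefore has image in $Y^J$. Hence condition (a) of Proposition \ref{prop:obstruction} holds for
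\[
Y_v=Y^{\Omega_v},\qquad\Omega_v=\{1,\dots,m\}\times\{v\}\qquad(1\leq v\leq r).
\]

Let $h\colon Z\to Y$ be homogeneous of degree $d$. For fixed $\alpha$, let $h_i$ be its $(\alpha,\alpha)$-block from degree $i$ to degree $i+d$, taken to be zero if either copy of $E_\alpha$ is absent. Lemma \ref{lem:chains}(2), applied to the chains spanning the $Z[\beta]$, shows that
\begin{equation}\label{eq:criterion}
h(Z)\subseteq Y^{\{\alpha\}}\quad\text{if $h_i=0$ whenever $\max(i,i+d)\leq-8$}.
\end{equation}
If $0\leq d\leq2$, let $h^\circ\colon E^Z\to E^Y$ be the component of $h$ from degree $12N$ to degree $12N+d$. Call $h$ \emphbf{essential at $\alpha$} if $0\leq d\leq2$ and $\ep^{d+1}h^\circ_\alpha\neq0$.

\begin{lem}\label{lem:maps}
The following hold.
\begin{enumerate}
\item Each $h^\circ$ is admissible. Each admissible $\varphi$ equals $\hat\varphi^\circ$ for a morphism $\hat\varphi$ of degree zero whose diagonal blocks in all degrees at most $0$ are those of $\varphi$.
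\item If $h$ is essential at $\alpha$, then $h(Z)\not\subseteq Y^{\{\alpha\}}$.
\item Otherwise there is a morphism $h'\colon Z\to Y^{\Omega\setminus\{\alpha\}}$ with $(h-h')(Z)\subseteq Y^{\{\alpha\}}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $0\leq d\leq2$, the components of $h$ starting in the degrees $3t$ commute with the maps $\gamma_t$. For $\beta>\alpha$, the block $E_\alpha\to E_\beta$ is multiplied by $\ep$ at each $t$ with $4\alpha<t\leq4\beta$, so it vanishes in $h^\circ$. The projections give the condition for $\prec$. The diagonal blocks are matrices over $S$, so they are constant for $0\leq t\leq4N$.

Conversely, an admissible map extends from degree $12N$ to higher degrees. To extend it downwards, keep its diagonal blocks, and for $\beta<\alpha$ multiply the block $E_\alpha\to E_\beta$ by $\ep$ at each $t$ with $4\beta<t\leq4\alpha$. This block becomes zero, and we continue it by zero. This proves (1).

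Assume $|d|\leq8$. Whenever $i$ and $i+d$ lie in the same run of $\alpha$, the block $h_i$ is a matrix over $S$. It is constant within a run, and $\ep h_i$ does not change from one run to the next. So all these blocks equal one matrix $u$. If $d<0$, then $h_i=0$ for $i=\min I_\alpha$, and so $u=0$. If $d\geq0$, then $h_{-8}=\ep^du$. If $0\leq d\leq2$, we further have $\ep h_{-8}=\ep h_{-d}$ and $h_{-d}=\ep^dh_0$, so that
\[
\ep^{d+1}u=\ep^{d+1}h^\circ_\alpha.
\]
The block $h_{z_\alpha-d}$ equals $u$ for $d=0$, and $\ep u$ for $d=1,2$. If $h$ is essential at $\alpha$, this block is nonzero modulo $\ep^3$. So (2) follows from Lemma \ref{lem:chains}(3).

For (3) it suffices to find $i_0$ with $-8\leq\max(i_0,i_0+d)\leq0$ and $Th_{i_0}=0$. Then the blocks $h_i$ with $i\leq i_0$ define a morphism $h'$, and \eqref{eq:criterion} applies to $h-h'$. If $-8\leq d\leq7$, take $i_0=-8$. Indeed, $h_{-8}=0$ for negative $d$, and otherwise $Th_{-8}=\ep^{d+1}u=0$.

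If $d\geq8$, the source has four consecutive places without a step between the degrees $-8-d$ and $-d$, while $T=\ep$ on the target. So the block following these four places is zero. If $d\leq-9$, the same argument with source and target exchanged shows that the block preceding four such places is zero. In both cases, if $I_\alpha$ does not extend far enough, the block with $\max(i_0,i_0+d)=-8$ is already zero.
\end{proof}

\begin{thm}\label{thm:five}
If $p\geq5$, then $\Z/(p^5)$ and $\F_p[x]/(x^5)$ are not $Q$-comparable for some $Q$.
\end{thm}

\begin{proof}
It remains to verify condition (b) of Proposition \ref{prop:obstruction} with $G=S\oplus S/p\oplus S/p$. For $h\in H$ with homogeneous components $h_{(d)}$, let $e(h)\in G^{p+1}$ be the class of
\[
\big(\av(h_{(0)}^\circ),\ \av(h_{(1)}^\circ),\ \av(h_{(2)}^\circ)\big).
\]
Since $(T^d\hat\varphi)^\circ=\varphi$ for $d\leq2$, the map $e$ is surjective by Lemma \ref{lem:core}(1). The subgroups in (b) are graded, so we may assume that $h$ is homogeneous of some degree $d$.

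If $h\in H_v$, then $h$ is not essential at any $\alpha\in\Omega_v$, by Lemma \ref{lem:maps}(2). Lemma \ref{lem:core}(2) gives $L_ve(h)=0$.

Conversely, assume $L_ve(h)=0$. If $0\leq d\leq2$, then all $h^\circ_{(j,v)}$ lie in $pS$, by Lemma \ref{lem:core}(2) and because $\sum w_j$ is a unit. So for $d\neq0$ the map $h$ is not essential at any $\alpha\in\Omega_v$. For $d=0$ we achieve this by subtracting $\hat\varphi$, with $\varphi$ from Lemma \ref{lem:core}(3); note that $\hat\varphi\in\bigcap_{w\neq v}H_w$ by \eqref{eq:criterion}. Now subtract the maps $h'$ of Lemma \ref{lem:maps}(3) for all $\alpha\in\Omega_v$. They lie in $\bigcap_{w\neq v}H_w$, and what remains lies in $H_v$. This proves (b). Since $pG\neq0$, the theorem follows.
\end{proof}

\begin{rmk}
The assumption $p\geq5$ enters only in Lemma \ref{lem:matrix}. Applying part (2) of that lemma to $\ep$ and to $B$ gives $\sum w_j^2\equiv\sum w_j^3\equiv0\pmod p$. For $p=2$ and $p=3$ this contradicts $p\nmid\sum w_j$, so these two cases of length $5$ need a different argument.
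\end{rmk}

\end{document}
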